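\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ard}{\mathrm{around}\ }
\newcommand{\acr}{\mathrm{across}\ }

\begin{document}
\title{Almost sure continuity of the LQG metric in $\xi\in[0,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Liouville quantum gravity metrics of a single Gaussian free field have a version which is almost surely continuous in the parameter $\xi$ on all of $[0,\infty)$, in the lower semicontinuous topology. For $\xi\le\xi_c$, that is, for $\gamma\in[0,2]$, the metric is jointly continuous in the parameter and the two points. Distances between continua are locally H\"older continuous in $\xi>0$. Previously, continuity was known in probability on $[0,\xi_c]$, and beyond $\xi_c$ only under an unproved hypothesis on subsequential limits.
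\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $h$ be a whole-plane Gaussian free field (GFF) whose average on the unit circle is zero. The Liouville quantum gravity (LQG) metric with parameter $\xi>0$ is obtained, formally, by weighting Euclidean lengths by $e^{\xi h}$.

\textbf{Liouville first passage percolation.} To make sense of this, one replaces $h$ by its heat kernel mollification $h^\star_\ep$ at scale $\ep$. The median length of the shortest left-right crossing of the unit square is then $\ep^{1-\xi Q(\xi)+o(1)}$ for some $Q(\xi)>0$ \cite{DGtight}. After division by this median, the mollified metrics converge in probability to the LQG metric \cite{DDDF,GM21,DGtight,Pfe,DGuniq}.

\textbf{The three regimes.} Let $\xi_c$ be the solution of $Q(\xi)=2$. For $\xi\le\xi_c$ one has $Q=2/\gamma+\gamma/2$ with $\gamma\in(0,2]$, and the metric induces the Euclidean topology \cite{DDDF,DGcrit}. For $\xi>\xi_c$ there is a dense set of singular points, at infinite distance from all other points. The appropriate topology is then the following one.

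\begin{definition}\label{def:lsc}
Functions $f_n$ on $\CC\times\CC$ converge to $f$ in the \emph{lower semicontinuous topology} if $f(x)\le\liminf f_n(x_n)$ whenever $x_n\to x$, and every $x$ is the limit of some sequence $x_n$ with $f_n(x_n)\to f(x)$.
\end{definition}

\textbf{Dependence on the parameter.} Kavvadias \cite[Theorems 1.5 and 1.7]{Kav25} proved that the metric is continuous in probability on $[0,\xi_c)$ for the local uniform topology, with the Euclidean metric at $\xi=0$. He added the left limit at $\xi_c$ in \cite[Theorem 5]{Kav26}. For the right limit at $\xi_c$ and for $\xi>\xi_c$, \cite[Theorem 1.6]{Kav25} gives tightness, and identifies a subsequential limit provided that it satisfies the triangle inequality. As explained in \cite[Section 1.3]{Kav25}, what is missing is a lower bound, uniform in $\xi$, for distances across annuli.

\subsection{Main result}
Let $D^\xi=D^\xi_h$ be the LQG metric, with its deterministic multiplicative constant fixed by
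\begin{equation}\label{eq:norm}
\EE\Big[\frac{Z^\xi}{1+Z^\xi}\Big]=\frac12,\qquad Z^\xi:=D^\xi(\partial B_1(0),\partial B_2(0)).
\end{equation}
Let $D^0$ be the Euclidean metric. As in \cite{Kav26}, let $\beta(\xi)$ be the median of $D^\xi(0,1)$ and set $\widehat D^\xi=\beta(\xi)^{-1}D^\xi$. A \emph{version} of the family $(D^\xi)$ is a family which agrees with it a.s.\ at each fixed $\xi$.

\begin{theorem}\label{thm:main}
The function $\beta$ is positive and continuous on $[0,\infty)$, and $(D^\xi)_{\xi\ge0}$ has a version for which the following hold a.s.
\begin{enumerate}[(i)]
\item Every $\widehat D^\xi$ is a lower semicontinuous metric with values in $[0,\infty]$, and $\xi\mapsto\widehat D^\xi$ is continuous on $[0,\infty)$ in the lower semicontinuous topology.
\item The map $(\xi,z,w)\mapsto\widehat D^\xi(z,w)$ is continuous on $[0,\xi_c]\times\CC\times\CC$. For every $\theta\in(0,\xi_c/4)$ and bounded $U\subseteq\CC$ there is a random $C<\infty$ with
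\[
\sup_{\xi\in[0,\xi_c]}\widehat D^\xi(z,w)\le C\Big(\max\Big\{1,\log\frac1{|z-w|}\Big\}\Big)^{-\theta}\quad\text{for all }z,w\in U.
\]
\item For all disjoint compact connected sets $K_1,K_2$ which are not singletons, $\xi\mapsto D^\xi(K_1,K_2)$ is H\"older continuous on each compact interval $I\subset(0,\infty)$, with a deterministic exponent depending only on $I$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\xi_n\to\xi$ in $[0,\infty)$, then $\widehat D^{\xi_n}\to\widehat D^\xi$ in probability in the lower semicontinuous topology. In particular, the supercritical metrics converge to the critical metric as $\xi\downarrow\xi_c$.
\end{corollary}

The corollary removes the hypothesis from \cite[Theorem 1.6]{Kav25}. Part (ii) strengthens \cite[Theorem 5]{Kav26} to almost sure convergence along the continuum of parameters. It also raises the exponent $\xi_c/8$ of \cite[Proposition 9]{Kav26} to $\xi_c/4$, which was known for the critical metric alone \cite[Theorem 1.7]{DGcrit}. Because of singular points, the interval in (ii) cannot be enlarged. The exponent in (iii) is small and not explicit. It is natural to ask whether these distances are locally Lipschitz in $\xi$, and we do not settle this.

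\subsection{Basic notation}
We write $B_r(X)$ for the open Euclidean $r$-neighborhood of a set or point $X$, and $\An_{r,s}(x)=B_s(x)\setminus\ol{B_r(x)}$. The center is omitted when it is $0$. The circle average is $h_r(x)$, and $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product. A \emph{loop} is a Jordan curve. We write $D(\acr\An)$ for the distance between the two boundaries of an annulus, $D(\ard\An)$ for the infimal length of a loop in $\An$ separating them, and $D(\cdot,\cdot\,;V)$ for the infimal length of paths in $V$.

The $D^\xi_h$-length of a path is $\ell^\xi=\ell^\xi_h$. For a finite union of paths we add the lengths. We treat infima of lengths as attained when an arbitrarily small excess is harmless. Throughout, $\bar\xi$ is a fixed positive integer, all parameters lie in $[0,\bar\xi]$, and constants may depend on $\bar\xi$.

\subsection{Outline}
We compare $D^\xi$ and $D^{\xi'}$ directly, without subsequential limits. Let $\fC$ be the best constant such that, with very high probability, every path can be moved by at most $\ep$ to a path whose $\xi'$-length is at most $\fC$ times the original $\xi$-length.

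\textbf{First key estimate.} It cannot be likely that a cheap local change of the field forces a $D^\xi$-geodesic through a place where the ratio of lengths is noticeably below $\fC$ (Proposition~\ref{prop:count}). Otherwise geodesics would already pass through many such places, and $\fC$ would not be optimal. This needs no a priori estimate on $D^{\xi'}$.

\textbf{Second key estimate.} We construct two such changes of the field. The first gives the missing lower bound across annuli (Proposition~\ref{prop:tight}). The second gives $\fC\le1+\ep^{a}$ when $|\xi-\xi'|\le\ep$ (Proposition~\ref{prop:poly}). A chaining argument in $\xi$ then produces the continuous version.

Contradicting the optimality of a Lipschitz constant by steering geodesics into shortcuts is the idea of Gwynne and Miller's uniqueness proof \cite{GM21}. Counting Cameron--Martin shifts for this purpose is due to Ding and Gwynne \cite{DGuniq}. Our count makes one shift at a time and weights it by length, which gives a quantitative bound. Comparisons up to a small Euclidean displacement appear in \cite{DGconst,Dev}, and Lemma~\ref{lem:loop} adapts an argument of \cite{DGconf}. Lemma~\ref{lem:modulus} follows \cite[Section 3]{DGcrit} and \cite[Section 3]{Kav26}.

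\section{Preliminaries}

\subsection{Gaussian free field}
The field $h^{x,r}:=h(x+r\,\cdot)-h_r(x)$ has the law of $h$. By the Cameron--Martin formula, for $f\in C_0^\infty(B_1)$ and measurable $\Phi\ge0$,
\begin{equation}\label{eq:CM}
\EE\big[\Phi(h+f)\,;\ \|f\|_\nabla^2+|(h,f)_\nabla|\le\Lambda\big]\le e^{\Lambda}\,\EE[\Phi(h)].
\end{equation}
If $r<R$ and the events $E,E'$ are determined by $h$ modulo additive constant on $B_r(x)$ and on $\CC\setminus B_R(x)$ respectively, then
\begin{equation}\label{eq:dec}
\PP[E\cap E']\le(\PP[E]\,\PP[E'])^{1/(1+r/R)}.
\end{equation}
Indeed, in the logarithm of the radius, the circle average has independent increments and the angular Fourier modes of order $k\ge1$ are independent Ornstein--Uhlenbeck processes of rate $k$. So the two Gaussian spaces have maximal correlation $r/R$, and \eqref{eq:dec} is Nelson's hypercontractive inequality \cite{Nel}.

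Set $\mathcal R(\rho,\sigma)=8^{\ZZ}\cap[100\rho,\rho/(100\sigma)]$.

\begin{lemma}\label{lem:cover}
For each $N>0$ there are $p(N)<1$ and $C$ such that the following holds. Suppose each event $E(x,r)$ is determined by $h|_{\An_{r,4r}(x)}$ modulo additive constant and has probability at least $p(N)$. Let $\rho>0$ and $\sigma\in(0,1)$. With probability at least $1-C\sigma^N$, for every $z\in B_{\rho\sigma^{-40}}$ there is $x\in\rho\ZZ^2\cap B_\rho(z)$ such that $E(x,r)$ occurs for at least $\frac1{10}\log(1/\sigma)$ radii $r\in\mathcal R(\rho,\sigma)$.
\end{lemma}

\begin{proof}
Consider $K$ such events with the same center and distinct radii in $8^\ZZ$. By \cite[Lemma 3.1]{GM20}, for any $a>0$, the probability that fewer than half of them occur is at most $Ce^{-aK}$ once their probabilities are close enough to $1$. Take a union bound over $x$.
\end{proof}

We also use two facts from \cite[Lemma 3.4 and Proposition 2.4]{DGcrit}. The standard Brownian motion $t\mapsto h_{e^{-t}}(z)-h_1(z)$, up to time $k$, is independent of $h^{z,e^{-k}}|_{B_1}$. For $\alpha<1/4$ and $R>0$ there is a.s.\ a random $C$ with
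\begin{equation}\label{eq:max}
|h_{e^{-k}}(z)|\le2k-\alpha\log k+C\quad\text{for all }k\ge1,\ z\in e^{-k-100}\ZZ^2\cap B_R.
\end{equation}

\subsection{LQG metrics}
We use the following a.s.\ properties \cite[Section 1]{DGuniq}. The metric $D^\xi$ is a lower semicontinuous length metric. Lengths of paths in an open set $V$ are determined by $h|_V$. For all continuous $f$ we have $\ell^\xi_{h+f}(P)=\int_Pe^{\xi f}d\ell^\xi_h$. Distances around annuli are finite. The distance between disjoint compact sets is positive, and is attained by a geodesic if it is finite. For fixed $x$ and $r$,
\begin{equation}\label{eq:scale}
\ell^\xi_h(x+rP)=u^\xi_r(x)\,\ell^\xi_{h^{x,r}}(P),\qquad u_r^\xi(x):=r^{\lambda(\xi)}e^{\xi h_r(x)},
\end{equation}
where $\lambda(\xi)=\xi Q(\xi)$ and $\lambda(0)=1$.

The function $\lambda$ is $2$-Lipschitz. This is because the mollified crossing length is $\ep^{1-\lambda(\xi)+o(1)}$ in probability \cite{DGtight}, while $|h_\ep^\star|\le(2+o(1))\log(1/\ep)$ on the unit square. Hence $\lambda_0:=\min_{[0,\bar\xi]}\lambda>0$. Also $\lambda(\xi)>2\xi$ for $\xi<\xi_c$.

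For $\xi>0$, the law of $D^\xi(0,1)$ charges every interval in $(0,\infty)$ \cite[Lemma 17]{Kav26}, so its median is unique. By \cite[Theorem 1.7]{Kav25}, $\widehat D^\xi\to D^0$ locally uniformly in probability as $\xi\to0$. Then \eqref{eq:norm} forces $\beta(\xi)\to1$, so
\begin{equation}\label{eq:zero}
D^\xi\to D^0\quad\text{locally uniformly in probability as }\xi\to0.
\end{equation}

\subsection{Networks and loops}

\begin{lemma}\label{lem:net}
Let a connected set $W$ be covered by the interiors of finitely many loops. Then some of these loops have a connected union which meets every connected set that meets $W$ and does not lie in the interior of one loop.
\end{lemma}

\begin{proof}
Keep the loops whose interiors meet $W$ and are maximal under inclusion. If two of these interiors intersect, so do the loops. Since the interiors cover $W$, both claims follow.
\end{proof}

For compact $W$, a \emph{$\mu$-network} of $W$ consists of a loop around $\An_{\mu/10,\mu/5}(x)$, of at most twice the infimal length, for each $x$ in a fixed maximal $\mu/10$-separated subset of $W$. The interiors of these loops cover $W$, lie in $B_{\mu/2}(W)$, and have diameter less than $\mu$.

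We call $J\subseteq[0,\bar\xi]$ \emph{tight} if the random variables
\[
V^\xi:=D^\xi(\ard\An_{1,2})+1/D^\xi(\acr\An_{1,2}),\qquad\xi\in J,
\]
are tight. Every singleton is tight.

\begin{lemma}\label{lem:moments}
If $J$ is tight, each moment of the following quantities is bounded over $\xi\in J$: the length of a $\mu$-network, for fixed $W$ and $\mu$; the distances around and across a fixed annulus; and the reciprocal of the infimal length of paths in a fixed ball with at least a fixed diameter. If $J$ is countable and $\sup_JV^\xi<\infty$ a.s., then their suprema over $J$ have all moments.
\end{lemma}

\begin{proof}
Given $N\ge1$, apply Lemma~\ref{lem:cover} with $\rho=\sigma^2$ to the events $\{V^\xi(h^{x,r})\le A\}$, with $A$ large. Outside an event of probability $O(\sigma^N)$ we also have $|h_r(x)|\le C\sqrt N\log(1/\sigma)$ for all the relevant $r$ and $x\in B_3$, with $C$ universal. Lemma~\ref{lem:net} for $W=\partial B_{3/2}$ then gives a loop around $\An_{1,2}$ inside the union of $O(\sigma^{-4})$ small loops. Also, any path across $\An_{1,2}$ crosses one of the small annuli. By \eqref{eq:scale}, $V^\xi\le A\sigma^{-C'\sqrt N}$ for small $\sigma$, with $C'$ independent of $N$. As $N$ is arbitrary, $V^\xi$ has bounded moments of all orders.

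The listed quantities are controlled by finitely many scaled copies of $V^\xi$, by Lemma~\ref{lem:net}. The same proof applies to $\sup_JV^\xi$.
\end{proof}

Let $\ell=\ell^\xi$ and $D=D^\xi$, and let $\wt\ell$ be a constant multiple of some $\ell^{\xi'}$. Fix $A>1$. We call $(x,r)$ \emph{good} if there are loops $\pi,\wt\pi$ around $\An_{2r,3r}(x)$ with
\[
\ell(\pi)\vee\wt\ell(\wt\pi)\le A\,D(\acr\An_{r,2r}(x)).
\]
A point $z$ is \emph{$(\rho,\sigma)$-surrounded} for $(\ell,\wt\ell)$ if, for some $x\in B_\rho(z)$, the pair $(x,r)$ is good for at least $\frac1{10}\log(1/\sigma)$ radii $r\in\mathcal R(\rho,\sigma)$. The corresponding loops separate $B_{10\rho}(z)$ from $\partial B_{\rho/\sigma}(z)$. ``Surrounded for $\ell$'' refers to the case $\wt\ell=\ell$. If $J$ is tight and $A$ is large, Lemma~\ref{lem:cover} gives, for $\xi\in J$ and any $z_0$,
\begin{equation}\label{eq:sur}
\PP\big[\text{all points of }B_{\rho\sigma^{-40}}(z_0)\text{ are $(\rho,\sigma)$-surrounded for }\ell^\xi\big]\ge1-C\sigma^{400}.
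\end{equation}

The next lemma closes small Euclidean gaps cheaply, even when there are singular points.

\begin{lemma}\label{lem:loop}
There is $b=b(A)\in(0,1/10)$ such that the following holds for small $\sigma$. Let $z$ be $(\rho,\sigma)$-surrounded, and let $P$ be a path of finite length which ends in $B_{10\rho}(z)$ and is not contained in $B_{\rho/\sigma}(z)$.
\begin{enumerate}[(a)]
\item For one of the good pairs $(x,r)$ we have $\ell(\pi)\vee\wt\ell(\wt\pi)\le\frac14\ell(P^{\rm in})+\sigma^b\ell(P)$, where $P^{\rm in}$ is the part of $P$ after its last visit to $\partial B_r(x)$.
\item If a connected set $W$ meets $B_{10\rho}(z)$ and is not contained in $B_{\rho/\sigma}(z)$, there is a path from the start of $P$ to $W$ of length at most $(1+\sigma^b)\ell(P)$.
\item Let $f\le0$ vanish on $P$. If $P$ is a segment of a $D_{h+f}$-geodesic with endpoints outside $B_{\rho/\sigma}(z)$, then the loops in (a) satisfy $\ell_h(\pi)\vee\wt\ell_h(\wt\pi)\le2\sigma^b\ell(P)$.
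\item If $P$ is a geodesic which also starts in $B_{10\rho}(z)$, it can be turned into a path in $B_{\rho/\sigma}(z)$ by exchanging one segment for another, both of length at most $\sigma^b\ell(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the good annuli $1,\dots,n$ from the inside, and let $d_j$ be the distance across the $j$th one. Then $\sum d_j\le\ell(P)$, and $\ell(P^{\rm in})\ge\sum_{i<j}d_i$ for the $j$th annulus. If $4Ad_j\le\sum_{i<j}d_i$ for some $j$, then (a) holds for that $j$. Otherwise the partial sums grow geometrically, so $d_1\le(1+\frac1{4A})^{1-n}\ell(P)$, and (a) holds for $j=1$.

For (b), note that $\pi$ meets both $W$ and the part of $P$ before $P^{\rm in}$. In (c), $P^{\rm in}$ lies between two visits of the geodesic to $\pi$. Thus $\ell(P^{\rm in})\le\ell_{h+f}(\pi)\le\ell_h(\pi)$, and we substitute this into (a).

In (d), $P$ crosses the annuli $j+1,\dots,n$ between two visits to the $j$th loop, so $\sum_{i>j}d_i\le Ad_j$. Hence $d_n\le(1+\frac1A)^{1-n}\ell(P)$. Replace the segment between the first and last visits to the $n$th loop by an arc of that loop.
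\end{proof}

\section{Proof of the main result}

A \emph{$\rho$-shadow} of a path $P$ is a path in $B_\rho(P)$ whose two endpoints are within distance $\rho$ of the respective endpoints of $P$. Constant paths are allowed. Let $\ell^\xi_\rho(P)$ be the infimal $\ell^\xi$-length of a $\rho$-shadow of $P$. Let $\fC_\ep(\xi,\xi')$ be the least $C$ for which the event
\begin{equation}\label{eq:comp}
\ell^{\xi'}_\ep(P)\le C\,\ell^\xi(P)\quad\text{for all paths }P\subset B_{1/2}
\end{equation}
has probability at least $1-\ep^{100}$. This constant is positive. It is also finite. Indeed, paths of diameter less than $\ep$ have constant shadows, while the others have length bounded below and have shadows in a fixed $\ep$-network of $\ol{B_1}$.

In Sections~\ref{sec:string}--\ref{sec:force}, $J$ is a tight set, $\xi\in J$, and $\xi'\in[0,\bar\xi]$ is arbitrary. We write
\[
\delta=|\xi-\xi'|,\qquad\ell=\ell^\xi,\qquad\wt\ell=\ell^{\xi'}/\fC_\ep(\xi,\xi'),
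\]
and $D,\wt D$ for the corresponding metrics. We assume that $\ep$ and $\delta\log(1/\ep)$ are small. Constants may depend on $J$, but not on $\xi$, $\xi'$ or $\ep$.

\subsection{Stringing together paths}\label{sec:string}
Take four rectangles in $\An_{1/8,1/4}$ which cross one another to form a frame around the hole. On the event \eqref{eq:comp}, shadows of their lengthwise crossings contain a loop around the annulus. By \eqref{eq:scale} and Lemmas~\ref{lem:net} and~\ref{lem:moments}, the $\wt D$-distance around any fixed annulus, and the $\wt\ell$-length of any fixed network, are therefore tight as $\ep\to0$.

By the Borell--TIS inequality and the Lipschitz property of $\lambda$, with probability at least $1-\ep^{200}$,
\begin{equation}\label{eq:ratio}
u_r^{\xi'}(x)/u_r^\xi(x)\le1+C\delta\log(1/\ep)\le2\quad\text{for all }x\in B_5,\ r\in[\ep^{12},1].
\end{equation}
Enlarge $A$ and apply Lemma~\ref{lem:cover} to the event that $(0,1)$ is good for $h^{x,r}$ with constant $A/2$. For $\ep^{12}\vee\sigma^{30}\le\rho\le\sigma$, this gives
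\begin{equation}\label{eq:sur2}
\PP\big[\text{all points of $B_2$ are $(\rho,\sigma)$-surrounded for }(\ell,\wt\ell)\big]\ge1-C\sigma^{400}-\ep^{200}.
\end{equation}
We fix this $A$ and the corresponding $b$.

\begin{lemma}\label{lem:concat}
Let $P_1,\dots,P_k$ be paths, each with endpoints at distance at least $3\rho/\sigma$. Suppose that, for $i<k$, $P_i$ ends at a $(\rho,\sigma)$-surrounded point within distance $\rho$ of the start of $P_{i+1}$. Let $m\ge1/4$. Suppose that every initial segment $P'$ of every $P_i$ has a replacement path, with endpoints within distance $\rho$ of its own and $\wt\ell$-length at most $m\ell(P')$.

Then there is a path of $\wt\ell$-length at most $(m+\sigma^b)\sum\ell(P_i)$ whose endpoints are within distance $\rho$ of the start of $P_1$ and the end of $P_k$. It lies in the union of the replacements and $B_{\rho/\sigma}(\bigcup P_i)$.
\end{lemma}

\begin{proof}
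For $i<k$, apply Lemma~\ref{lem:loop}(a) to $P_i$ and take the replacement of the part before $P_i^{\rm in}$. For $i=k$, take the replacement of $P_k$. The $i$th and $(i+1)$st replacements both cross the loop $\wt\pi_i$. The term $\frac14\ell(P_i^{\rm in})$ in the length of this loop is paid for by the omission of $P_i^{\rm in}$.
\end{proof}

The next lemma improves both the precision and the probability in \eqref{eq:comp}, at almost no cost in the constant.

\begin{lemma}\label{lem:renew}
With probability at least $1-\ep^{150}$, every path $P\subset B_1$ has an $\ep^8$-shadow of $\wt\ell$-length at most $(1+\ep^{b/3}+C\delta\log(1/\ep))\,\ell(P)$.
\end{lemma}

\begin{proof}
Let $r=\ep^{10}$ and $\sigma=\ep^{1/2}$. Call $x\in\frac r{10}\ZZ^2\cap B_2$ bad if \eqref{eq:comp} fails for $h^{x,r}$ with $C=\fC_\ep(\xi,\xi')$. By \eqref{eq:dec}, the probability that there are two bad points at distance at least $101r$ is $O(\ep^{-40}\ep^{198})$. So we may assume that all bad points lie in one ball $B_{101r}(z)$. We also assume \eqref{eq:ratio}, and the event in \eqref{eq:sur2} for $\rho=\ep^{11}$ and $\rho=400r$.

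Suppose first that $P$ avoids $B_{200r}(z)$. Cut $P$ whenever it reaches distance $r/10$ from the previous cut point, and discard the last, incomplete piece. Each piece lies in $B_{r/2}(x)$ for some $x$ which is not bad. Lemma~\ref{lem:concat} applies with $\rho=\ep^{11}$ and $m=1+C\delta\log(1/\ep)$. It gives an $r$-shadow of $\wt\ell$-length at most $(m+\sigma^b)\ell(P)$.

In general, consider the parts of $P$ before its first and after its last visit to $\ol{B_{200r}(z)}$. If both endpoints of $P$ lie outside $B_{\ep^9}(z)$, apply Lemma~\ref{lem:concat} to these two parts with $\rho=400r$, using the first case for the replacements. If one endpoint lies in $B_{\ep^9}(z)$, use a shadow of the other part. If both do, use a constant path.
\end{proof}

\subsection{Counting shortcuts}
A \emph{shortcut} for a path $P$ in $B_{4r}(y)$ consists of a segment $P'$ of $P$ and a connected finite union of paths $\Sigma$, both in $B_{4r}(y)$, such that $\Sigma$ separates the $\ep r$-neighborhoods of the two endpoints of $P'$ from $\infty$. Its \emph{value} is $\ell(P')-\wt\ell(\Sigma)$.

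\begin{definition}\label{def:trap}
An event $T$ determined by $h|_{B_4}$ is an \emph{$(\eta,\Lambda)$-trap} if there is a deterministic set $\mathcal F$ of at most $e^\Lambda$ non-positive functions in $C_0^\infty(B_1)$ such that the following holds a.s.\ on $T$. Whenever a $D_h$-geodesic between compact sets $K_1,K_2\subset\CC\setminus B_4$ meets $B_{1/2}$, there is $f\in\mathcal F$ with $\|f\|_\nabla^2+|(h,f)_\nabla|\le\Lambda$ such that, for the field $h+f$, every geodesic from $K_1$ to $K_2$ has a shortcut in $B_4$ with value at least $\eta$ and $\ell_{h+f}(P')\le1$.
\end{definition}

\begin{proposition}\label{prop:count}
There are a universal $p_*<1$ and $c=c(J)>0$ such that, if $\delta\le\ep$ and $\ep$ is small, every $(\ep^c,c\log(1/\ep))$-trap has probability less than $p_*$.
\end{proposition}

\begin{proof}
Take $c=b/100$, $\sigma=\ep^{1/2}$, $\chi=\ep^{b/4}$ and $\kappa=\ep^{b/8}$. Suppose that $T$ is such a trap and $\PP[T]\ge p_*$.

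\emph{Step 1. Setup.} Put $r'=r/20$. Let $E(x,r)$ be the event that, for every $y\in\frac{r'}2\ZZ^2$ within distance $r'$ of $\partial B_{3r/2}(x)$, the event $T$ holds for $h^{y,r'}$ and
\[
D(\ard\An_{3r,4r}(x))\le A_1u^\xi_{r'}(y).
\]
The number of such $y$ is bounded by a universal constant. So $\PP[E(x,r)]\ge p(200)$ for a universal choice of $p_*$ and large $A_1$.

Let $\mathcal E$ be the event on which the following hold: \eqref{eq:ratio}; the conclusion of Lemma~\ref{lem:renew}; the event in \eqref{eq:sur2} for $\rho\in\{\ep^2,10\ep^4,\ep^5\}$; and each point of $B_1$ lies in a ball $B_r(x)$ with $r\in\mathcal R(\ep^6,\ep)$ for which $E(x,r)$ occurs. By Lemma~\ref{lem:cover}, $\PP[\mathcal E^c]\le2\ep^{150}$.

Fix $z_1,z_2\in\ep^4\ZZ^2\cap B_{2/3}$ with $8\ep^4\le|z_1-z_2|\le3\ep^2$. Let $K_i=\ol{B_{\ep^4}(z_i)}$ and
\[
Y=D(K_1,K_2),\qquad\wt Y=\wt D\big(B_{3\ep^4}(z_1),B_{3\ep^4}(z_2);B_{\ep/2}(z_1)\big),\qquad X=\wt Y/Y.
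\]
Let $P$ be a measurably chosen geodesic from $K_1$ to $K_2$, parameterized by length.

A \emph{cell} is a ball $\mathsf B=B_{4r'}(y)$ with $r\in\mathcal R(\ep^6,\ep)$ and $y\in\frac{r'}2\ZZ^2\cap B_{\ep/4}(z_1)$, where $y$ is at distance at least $\ep^4/2$ from $K_1\cup K_2$. There are $O(\ep^{-12})$ cells. Let $\Gamma_{\mathsf B}\in[0,1]$ be $Y^{-1}$ times the supremum of the values of shortcuts for $P$ in $\mathsf B$, or $0$ if none has positive value. We regard $X$ and $\Gamma_{\mathsf B}$ as functions of the field.

On $\mathcal E$, Lemma~\ref{lem:loop}(c) with $\rho=\ep^5$ shows that each cell met by $P$ is enclosed by loops in $B_{\ep^{9/2}}(y)$ with
\begin{equation}\label{eq:cell}
\ell(\pi)\vee\wt\ell(\wt\pi)\le2\sigma^bY.
\end{equation}
In particular, a segment of $P$ inside a cell has length at most $2\sigma^bY$. Lemma~\ref{lem:loop}(d) with $\rho=\ep^2$ turns $P$ into a path $P^\circ\subset B_{\ep^{3/2}}(z_1)$, by exchanging at most one segment for another, both of length at most $\sigma^bY$.

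\emph{Step 2. Shortcuts decrease $X$.} We claim that on $\mathcal E$,
\begin{equation}\label{eq:up}
\sum_{\mathsf B}\Gamma_{\mathsf B}\le C\log(1/\ep)\,(1-X+\chi).
\end{equation}
Split the cells into $O(\log(1/\ep))$ classes, so that cells in one class have the same $r'$ and centers at least $20r'$ apart. Choose shortcuts of positive value in distinct cells of one class. Those whose segments overlap the part of $P$ removed in forming $P^\circ$ have total value at most $5\sigma^bY$, and we discard them.

Replace each remaining segment by its set $\Sigma$, and each complementary piece of $P^\circ$ by the shadow from Lemma~\ref{lem:renew}. Since $\ep^8<\ep r'$, each shadow meets the adjacent sets $\Sigma$. Thus $\wt Y$ is at most $(1+\chi)Y$ minus the total value of all the chosen shortcuts. Summing over the classes gives \eqref{eq:up}.

\emph{Step 3. Many shifts create a shortcut.} For $f\in\mathcal F$ write $f_{\mathsf B}=f((\cdot-y)/r')$. We claim that on $\mathcal E\cap\{X>3/4\}$ there are distinct cells $\mathsf B_i$ and functions $g_i\in\{f_{\mathsf B_i}:f\in\mathcal F\}$ with $\|g_i\|^2_\nabla+|(h,g_i)_\nabla|\le c\log(1/\ep)$ and
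\begin{equation}\label{eq:low}
X(h+g_i)\ge X(h)-\chi,\qquad\sum_i\Gamma_{\mathsf B_i}(h+g_i)\ge\frac{\ep^c}{4A_1}.
\end{equation}

Let $\mathcal T$ be the set of times at which $P$ is in $\ol{B_{\ep^{3/2}}(z_1)}$ and outside both balls $B_{2\ep^4}(z_j)$. Apply Lemma~\ref{lem:renew} to a segment of $P^\circ$ which runs between these two balls. Since $X>3/4$, this shows that $\mathcal T$ has measure at least $Y/2$.

Start with $t_1=\min\mathcal T$. Given $t_i$, choose $(x,r)$ as in the definition of $\mathcal E$ with $P(t_i)\in B_r(x)$. Let $t_i'$ be the last visit of $P$ to $\ol{B_{3r}(x)}$, and let $t_{i+1}$ be the first time in $\mathcal T\cap[t_i',Y]$, if there is one. This procedure terminates, and $\sum(t_i'-t_i)\ge Y/2$.

During $[t_i,t_i']$ the path crosses $\partial B_{3r/2}(x)$, so it meets $B_{r'/2}(y)$ for one of the points $y$ in $E(x,r)$. Let $\mathsf B_i=B_{4r'}(y)$. These cells are distinct, because $P$ does not return to $\mathsf B_i$ after $t_i'$. As $P$ is a geodesic,
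\[
t_i'-t_i\le D(\ard\An_{3r,4r}(x))\le A_1u_{r'}^\xi(y).
\]
Let $g_i$ be the function supplied by the trap for $h^{y,r'}$. By \eqref{eq:scale} and \eqref{eq:ratio}, the resulting shortcut has value at least $\frac12\ep^cu^\xi_{r'}(y)$. Since $Y(h+g_i)\le Y(h)$, the second inequality in \eqref{eq:low} follows.

For the first inequality, divert any path competing for $\wt Y(h+g_i)$ away from $\mathsf B_i$ along the loop $\wt\pi$ of \eqref{eq:cell}. If an endpoint of the path is inside $\wt\pi$, then $\wt\pi$ itself meets the corresponding ball $B_{3\ep^4}(z_j)$. Hence $\wt Y(h)\le\wt Y(h+g_i)+2\sigma^bY(h)$. Together with $Y(h+g_i)\le Y(h)$, this proves the claim.

\emph{Step 4. The count.} Let $G(t)=\PP[X>1-t]$ and $t\le2\kappa$. Apply \eqref{eq:CM} to $\Phi=\Gamma_{\mathsf B}\mathbf 1\{X>1-t-\chi\}$ and $f_{\mathsf B}$, and sum over $\mathsf B$ and $f\in\mathcal F$. Bounding the left side by \eqref{eq:low} and the right side by \eqref{eq:up} gives
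\[
\frac{\ep^c}{4A_1}\big(G(t)-2\ep^{150}\big)\le C\ep^{-2c}\Big(\log(1/\ep)(t+2\chi)\,G(t+\chi)+\ep^{-12}\ep^{150}\Big).
\]
Since $3c<b/8$, we get $G(t)\le\frac12G(t+\chi)+\ep^{130}$. Iterating $\lfloor\kappa/\chi\rfloor$ times yields $G(\kappa)\le3\ep^{130}$.

\emph{Step 5. Contradiction.} There are $O(\ep^{-16})$ pairs $(z_1,z_2)$. So with probability at least $1-\ep^{100}$, the event $\mathcal E$ occurs and $X\le1-\kappa$ for all pairs. On this event, cut a path $P\subset B_{1/2}$ whenever it reaches distance $\ep^2$ from the previous cut point, and discard the last, incomplete piece.

The hypothesis of Lemma~\ref{lem:concat} holds with $\rho=10\ep^4$ and $m=1-\kappa$. To see this, round the endpoints of an initial segment to grid points $z_1,z_2$ and use the path for $\wt Y$, or a constant path if $|z_1-z_2|<8\ep^4$. We obtain an $\ep$-shadow of $\wt\ell$-length at most $(1-\kappa+\sigma^b)\ell(P)$. As $\sigma^b<\kappa$, this contradicts the minimality of $\fC_\ep(\xi,\xi')$.
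\end{proof}

\subsection{Forcing geodesics along wires}\label{sec:force}
We call an event \emph{likely} if its probability is at least $1-(1-p_*)/100$. Each of our two traps is an intersection of fewer than $100$ likely events.

\begin{lemma}\label{lem:force}
There are $\tau\in(0,1/4)$, $0<\rho_0<t<1/100$, and a likely event determined by $h|_{B_4}$, on which the following holds. Suppose a geodesic between compact sets $K_1,K_2\subset\CC\setminus B_4$ meets $B_{1/2}$. Then there are $a_1,a_2\in\partial B_1$ with $|a_1-a_2|\ge10t$ and with the property below, where $O_i=B_{1-t}\cup(B_{5t}(a_i)\cap B_1)$.

Let $W_i\subset B_1$ be a connected set meeting $B_{\rho_0}(a_i)$ and $B_{1/2}$. Let $f\le0$ be continuous and vanish outside a compact set $S\subset O_1\cup O_2$. Suppose that some connected finite union of paths, of $\ell_{h+f}$-length at most $\tau$, meets every path from $\partial B_2$ to $W_1\cup W_2$. Then every $D_{h+f}$-geodesic from $K_1$ to $K_2$ visits $S$. Its first visit is outside $O_2$, its last visit is outside $O_1$, and the segment between them lies in $B_2$ and has length at most $1$.
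\end{lemma}

\begin{proof}
Let $U=D(\ard\An_{2,3})+D(\acr\An_{1,3})$ and $d=D(\acr\An_{1/2,1})$. By Lemma~\ref{lem:moments} and \eqref{eq:sur}, we can choose $t$, then $\tau$, then $\rho_0$, so that the following is likely. All points of $\partial B_1$ are $(\rho,\rho^{1/2})$-surrounded for $\ell$, for $\rho\in\{t,\rho_0\}$, and
\[
t^{b/2}U<\tfrac d2,\qquad4\tau<\min\{\tfrac d2,\ D(\acr\An_{1-t,1}),\ D(\acr\An_{1,2})\},\qquad\rho_0^{b/2}U<\tau.
\]
Let $P_i$ be a geodesic from $K_i$ to $\ol{B_1}$, with length $d_i$ and endpoint $a_i$. The hypothesis gives $D(K_1,K_2)\ge d_1+d_2+d$.

Let $R$ be a path from $K_2$ to $B_{10t}(a_1)$, and let $R'$ be its part after the last visit to $\partial B_2$. We claim that $D(K_2,P_1)\le\ell(R)+t^{b/2}U$. If $\ell(R')>U$, use a loop around $\An_{2,3}$. Otherwise apply Lemma~\ref{lem:loop}(b) to $R'$ and $W=P_1$. Since $D(K_1,K_2)\le d_1+D(K_2,P_1)$, it follows that $\ell(R)\ge d_2+d/2$. Hence $|a_1-a_2|\ge10t$. Using also the choice of $\tau$ and symmetry, we get
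\begin{equation}\label{eq:margin}
D(K_2,O_1)\ge d_2+4\tau,\qquad D(K_1,O_2)\ge d_1+4\tau.
\end{equation}

By minimality, the part of $P_i$ after its last visit to $\partial B_2$ has length at most $U$. Lemma~\ref{lem:loop}(b) then gives $D(K_i,W_i)<d_i+\tau$, so $D_{h+f}(K_1,K_2)<d_1+d_2+3\tau$. A $D_{h+f}$-geodesic must therefore visit $S$. It has length at least $d_1$ before its first visit and at least $d_2$ after its last. Now \eqref{eq:margin} locates these two visits. The segment between them has length less than $3\tau$, so it cannot cross $\An_{1,2}$.
\end{proof}

We use two more ingredients in both traps.

\textbf{Sites.} Given $q>0$, there are points $y_1,\dots,y_m\in B_{1/4}$ with the following property for all small $s$. If an event determined by $h|_{B_{10}}$ has probability at least $q$, then it is likely to hold for at least one of the fields $h^{y_k,s}$. This follows from \eqref{eq:dec} and the second moment method.

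\textbf{Wires.} Fix a finite $\rho_0/2$-net of $\partial B_1$. For each site, and each pair $a_1',a_2'$ in the net with $|a_1'-a_2'|\ge9t$, we will fix disjoint compact connected sets $W_1,W_2$, called wires. The wire $W_i$ contains the segment from $(1-\rho_0/4)a_i'$ to $(1-2t)a_i'$, otherwise lies in $\ol{B_{1-2t}}$, and has a prescribed shape near the site. When applying Lemma~\ref{lem:force} we take $a_i'$ nearest to $a_i$. Then $\ol{B_\mu(W_i)}\subset O_i$ for $\mu<\rho_0/4$.

There are finitely many pairs of wires. We fix $\Delta\in(0,s/100]$ so that the two wires in each pair are at distance at least $10\Delta$. Likely events below are required to hold for all sites and wires at once. A \emph{$\mu$-bump} of a set $W$ is a smooth function with values in $[0,1]$ which equals $1$ on $B_{\mu/2}(W)$ and vanishes outside $B_\mu(W)$.

\subsection{Uniform estimates across and around annuli}

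\begin{proposition}\label{prop:tight}
The interval $[0,\bar\xi]$ is tight.
\end{proposition}

\begin{proof}
\emph{Step 1. A lower bound.} Fix $\xi>0$ and $q\in(0,1/10)$, and take $J=\{\xi\}$. We claim that there is $v>0$ such that, for small $\ep$ and $\delta\le\ep$,
\begin{equation}\label{eq:lower}
\PP[\wt D(\acr\An_{1,2})<v]<q.
\end{equation}
Take sites for $q$, with $s$ so small that $D(\ard\An_{2s,4s}(y_k))<\tau/2$ is likely. Let $W_1$ contain $\partial B_s(y_k)$, and let $W_2$ contain the closed upper or lower half of $\partial B_{2s}(y_k)$. We allow both choices, with $W_1$ passing through the other half. Choose $\eta$, $\mu$, $K$ and $v$, in this order and with $\mu^{1/2}<\Delta\wedge\rho_0$, so that the following are likely for small $\ep$.
\begin{enumerate}[(1)]
\item Paths in $B_2$ of diameter at least $\Delta$ have $\ell$-length at least $5\eta$.
\item All points of $B_1$ are $(\mu,\mu^{1/2})$-surrounded for $(\ell,\wt\ell)$, and $2\mu^{b/2}D(\ard\An_{2,3})\le\eta$.
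\item Let $f$ be $-K$ times a $\mu$-bump of $W_1\cup W_2$. The two wires have $\mu$-networks of total $\ell_{h+f}$-length at most $\tau/2$, and $\mu$-networks of total $\wt\ell_{h+f}$-length at most $\eta$.
\item $v\,u_s^{\xi'}(y_k)\le\eta$.
\end{enumerate}
It is also likely that all the $|(h,f)_\nabla|$ are bounded by a constant.

Suppose \eqref{eq:lower} fails. Then it is likely that some annulus $\An_{s,2s}(y_k)$ is crossed by a path $R$ with $\wt\ell(R)\le v\,u_s^{\xi'}(y_k)$. Work on the intersection of these events with that of Lemma~\ref{lem:force}, and use the wires containing the endpoints of $R$. By Lemma~\ref{lem:net}, the two $\ell$-networks and a loop around $\An_{2s,4s}(y_k)$ provide the connected set needed in Lemma~\ref{lem:force}, with $S=\ol{B_\mu(W_1\cup W_2)}$.

So a $D_{h+f}$-geodesic first visits $S$ near $W_1$ and last visits it near $W_2$. The segment $P'$ between these visits crosses the gap between the two parts of $S$, so it has length at least $5\eta$. The last crossing from $\partial B_2$ to the start of $P'$ has length at most $D(\ard\An_{2,3})$, and likewise at the other end. Lemma~\ref{lem:loop}(c) thus gives a loop of $\wt\ell$-length at most $\eta$ around each endpoint of $P'$. Each loop meets its wire and has diameter greater than $\mu$.

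By Lemma~\ref{lem:net}, these loops, the $\wt\ell$-networks and $R$ yield a connected set $\Sigma$ with $\wt\ell_{h+f}(\Sigma)\le4\eta$. We have built an $(\eta,\Lambda)$-trap of probability at least $p_*$, with $\eta$ and $\Lambda$ independent of $\ep$. For small $\ep$ this contradicts Proposition~\ref{prop:count}.

\emph{Step 2. Normalization.} Fix such an $\ep$ and write $\fC=\fC_\ep(\xi,\xi')$. By \eqref{eq:lower} and Section~\ref{sec:string}, there is $A_q$ such that the following holds for $|\xi'-\xi|\le\ep$ with probability at least $1-2q$:
\[
\fC/A_q\le Z^{\xi'}\le A_q\fC,\qquad D^{\xi'}(\ard\An_{1,2})\le A_q\fC.
\]
Then \eqref{eq:norm} forces $1/(4A_q)\le\fC\le4A_q$. Hence $\PP[V^{\xi'}>8A_q^2]\le2q$ for $\xi'$ in a neighborhood of $\xi$.

A bound of the same form holds near $0$ by \eqref{eq:zero}. For the distance around, join closely spaced points of $\partial B_{3/2}$ by geodesics. For each $q$, finitely many of these neighborhoods cover $[0,\bar\xi]$.
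\end{proof}

From now on $J=[0,\bar\xi]$.

\subsection{Bounding the comparison constant}

\begin{proposition}\label{prop:poly}
There is $a\in(0,\bar\xi^{-2})$ such that the following holds. If $\xi_*=\xi\wedge\xi'$, $|\xi-\xi'|\le\ep$ and $\xi_*^2\log(1/\ep)\ge1/a$, then $\fC_\ep(\xi,\xi')\le1+\ep^{a\xi_*^2}$.
\end{proposition}

We will force geodesics to pass within $O(2^{-n})$ of two given points, using a shift of Dirichlet energy only $O(n/\xi_*^2)$. This linear cost is what makes the bound polynomial.

\begin{proof}
Write $\fC=\fC_\ep(\xi,\xi')$ and $\fC'=\fC_\ep(\xi',\xi)$. For small $a$, the hypothesis makes $\ep$ small and gives $\xi\vee\xi'\le2\xi_*$.

\emph{Step 1. A lower bound for $\fC$ and $\fC'$.} Apply \eqref{eq:comp} to $h^{0,8}$, and take a shadow of a geodesic across $\An_{1,2}$. Join it to both boundary circles by Lemma~\ref{lem:loop}(b) for $\ell^{\xi'}$, with $(\rho,\sigma)=(\ep,\ep^{1/2})$. This shows that $Z^{\xi'}\le(1+C\ep^{b/2})\fC Z^\xi$ with probability at least $1-\ep$. For $x\in[0,1]$ we have
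\[
\frac Z{1+Z}-\frac{xZ}{1+xZ}\ge(1-x)\frac Z{(1+Z)^2}.
\]
So \eqref{eq:norm} and tightness give $\fC\ge1-C\ep^{b/2}\ge1/2$, and the same bound holds for $\fC'$.

It now suffices to prove
\begin{equation}\label{eq:product}
\fC\fC'<(1-\zeta)^{-2},\qquad\text{where }\zeta=2^{-\lambda_0n/4},\quad n=\lfloor c_1\xi_*^2\log(1/\ep)\rfloor,
\end{equation}
for a small constant $c_1$. By decreasing $a$, we may assume that $n$ is large.

\emph{Step 2. The wires.} Take sites and a scale $s$ for $q=1/4$. Let the wires be arcs which meet $B_{10s}(y_k)$ in $y_k+s(-10,-2]$ and $y_k+s[2,10)$ respectively. Choose $c_*\le\tau$, $\omega$, $\mu_0\in2^{-\mathbb N}$ and $K_0$, uniformly in $\xi$, with $100\mu_0^{1/2}\le\Delta\wedge\rho_0$ and $\mu_0^{b/2}\le1/8$, so that the following are likely.
\begin{enumerate}[(1)]
\item Paths in $B_2$ of diameter at least $\Delta$ have $\ell^\xi$-length at least $10c_*$.
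\item $\omega\,u^\xi_s(y_k)\le c_*$.
\item All points of $B_1$ are $(\mu_0,\mu_0^{1/2})$-surrounded for $\ell^\xi$.
\item The $\mu_0$-networks of the two wires have total $\ell^\xi$-length at most $e^{K_0}c_*/2$.
\end{enumerate}

\emph{Step 3. The core.} We define a function $g$ from $h|_{B_{10}}$, symmetrically in $\xi$ and $\xi'$. For $w=\pm1$, set
\[
I_{w,j}=\{x\in\mathbb R:2^{-j-1}\le|x-w|\le2^{-j}\}\quad(0\le j<n),\qquad I_{w,n}=[w-2^{-n},w+2^{-n}].
\]
These sets cover $[-2,2]$. Let $\mu_{w,j}$ be the largest $\mu\in2^{-\mathbb N}$ with $\mu\le\mu_0$ such that all points of $I_{w,j}$ are $(2^{-j}\mu,\mu^{1/2})$-surrounded for $\ell^\xi$ and for $\ell^{\xi'}$. Let $S_{w,j}$ be the closed $2^{-j}\mu_{w,j}$-neighborhood of $I_{w,j}$. Let $\phi_{w,j}$ be a $2^{-j}\mu_{w,j}$-bump of $I_{w,j}$, deterministic given $\mu_{w,j}$, with $\|\phi_{w,j}\|_\nabla^2\le C/\mu_{w,j}$.

For each of the two parameters, let $N_{w,j}$ be the length of a $2^{-j}\mu_{w,j}$-network of $I_{w,j}$. Let $d_{w,j}$ be the infimal length of paths in $B_{2^{2-j}}(w)$ of diameter at least $2^{-j-3}$. Let $K_{w,j}\ge0$ be the least integer such that, for both parameters,
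\[
e^{-K_{w,j}}N_{w,j}\le\frac1{20}\min_{0\le i\le j}\frac{d_{w,i}\wedge\omega}{(1+j-i)^2}.
\]
Then
\begin{equation}\label{eq:sum}
\sum_{j\ge i}e^{-K_{w,j}}N_{w,j}\le\frac{d_{w,i}\wedge\omega}{10}\quad\text{for all }i.
\end{equation}
Set $g=-\xi_*^{-1}\sum_{w,j}K_{w,j}\phi_{w,j}$.

By \eqref{eq:sur}, $\PP[\mu_{w,j}<\mu]\le C\mu^{200}$. Write $u_j$ for $u^\xi_{2^{-j}}(w)$. For deterministic $\mu$, the length of the $2^{-j}\mu$-network divided by $u_j$ has expectation at most $C\mu^{-C}$, by Lemma~\ref{lem:moments}. Hence $\log^+(N_{w,j}/u_j)$ has a uniform exponential tail, and so does $\log^+(u_i/d_{w,i})$. Moreover, $\log(u_j/u_i)$ is Gaussian, with mean at most $-\lambda_0(j-i)\log2$ and variance $O(j-i)$. The same holds for $\xi'$. A union bound over $i$ shows that $K_{w,j}$ has an exponential tail, uniformly in $j$ and $n$.

Summing over the values of $\mu_{w,j}$ and using Cauchy--Schwarz gives $\EE[(h,\phi_{w,j})_\nabla^2]\le C$. By Markov's inequality, with probability at least $0.99$,
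\begin{equation}\label{eq:cost}
\sum_{w,j}\Big(\frac{1+K_{w,j}^2}{\mu_{w,j}}+K_{w,j}|(h,\phi_{w,j})_\nabla|\Big)\le Cn.
\end{equation}
On this event $g$ belongs to a deterministic set of $e^{Cn}$ functions. Since the sets $S_{w,j}$ have bounded overlap, we also have $\|g\|_\nabla^2+|(h,g)_\nabla|\le Cn/\xi_*^2$.

Let $\varrho=2^{2-n}$ and
\[
L^\xi=D^\xi_{h+g}(B_\varrho(-1),B_\varrho(1);B_{3/2}),
\]
and define $L^{\xi'}$ likewise. By considering the strip $|\mathrm{Re}\,z|\le1/4$, we get $L^\xi\ge e^{-2(K_{1,0}+K_{-1,0})}d_{1,0}$. So for a constant $c_2>0$ and large $n$, with probability at least $0.99$, both parameters satisfy
\begin{equation}\label{eq:core}
L^\xi\ge c_2,\qquad D_h^\xi(\ard\An_{2\varrho,4\varrho}(\pm1))<\zeta^2.
\end{equation}

Suppose \eqref{eq:product} fails. Then $L^{\xi'}\le(1-\zeta)\fC L^\xi$ or $L^\xi\le(1-\zeta)\fC'L^{\xi'}$ always holds. By symmetry we may assume that the first inequality has probability at least $1/2$. Let $E$ be the event that it holds together with \eqref{eq:cost} and \eqref{eq:core}. Then $\PP[E]\ge1/4$, so $E$ is likely to hold for some $h^{y_k,s}$.

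\emph{Step 4. Geodesics pass near both marked points.} Work on the likely events above and that of Lemma~\ref{lem:force}. Build $g$ from such a field $h^{y_k,s}$, let $\phi$ be a $\mu_0$-bump of $W_1\cup W_2$, and set
\[
f=g\big((\cdot-y_k)/s\big)-\xi_*^{-1}K_0\phi,\qquad S=\ol{B_{\mu_0}(W_1\cup W_2)}\cup\bigcup_{w,j}(y_k+sS_{w,j}).
\]
We call the two wires and the sets $y_k+sI_{w,j}$ \emph{pieces}. Their union is an arc $W$. By \eqref{eq:sum}, their networks have total $\ell_{h+f}$-length at most $c_*$. So Lemma~\ref{lem:force} applies. Let $P$ be a $D^\xi_{h+f}$-geodesic from $K_1$ to $K_2$.

An \emph{excursion} is a non-trivial segment $e$ of $P$ which meets $S$ exactly at its endpoints. Then $f=0$ on $e$. Each endpoint is within distance $\rho$ of a $(\rho,\sigma)$-surrounded point of a piece, where $(\rho,\sigma)$ is the pair attached to that piece.

Let $W'$ be a connected union of pieces which includes these two pieces. Suppose that $e$ and $W'$ have diameter greater than both values of $2\rho/\sigma$. Lemma~\ref{lem:loop}(c) gives a loop of length at most $\ell(e)/4$ around each endpoint of $e$. Each loop meets $W'$. It also meets $e$, so it does not lie inside a network loop. By Lemma~\ref{lem:net}, the networks of $W'$ connect the two loops. Since $P$ meets one loop before $e$ and the other after $e$,
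\begin{equation}\label{eq:exc}
\ell(e)\le2\,\ell_{h+f}(\text{networks of the pieces of }W').
\end{equation}

Taking $W'=W$ shows that all excursions have diameter less than $\Delta$. Thus $P$ travels from near $W_1$ to near $W_2$ inside $B_{2\Delta}(W)$. Now use the coordinates and length units of $h^{y_k,s}$. Then $P$ has a segment $P''$ which crosses $[-\frac75,\frac75]\times[-\frac1{50},\frac1{50}]$ from left to right, and excursions have diameter less than $1/100$.

Suppose that $P''$ avoids $B_\varrho(w)$ for some $w=\pm1$. Then it contains an excursion $e$ whose endpoints are on opposite sides of the line $\mathrm{Re}\,z=w$. They lie in $S_{w,i}$ and $S_{w,j}$ for some $i\le j<n$. So $e$ has diameter at least $2^{-i-2}$, and $\ell(e)\ge d_{w,i}$. On the other hand, \eqref{eq:exc} for $W'=[w-2^{-i},w+2^{-i}]$ and \eqref{eq:sum} give $\ell(e)\le d_{w,i}/5$. This is impossible. Hence $P$ has a segment $P'\subset B_{3/2}$ joining $B_\varrho(-1)$ and $B_\varrho(1)$.

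\emph{Step 5. The trap.} Let $\Sigma$ consist of a shortest path for $L^{\xi'}$ and the two loops from \eqref{eq:core} for $\xi'$. In the original units,
\[
\ell_{h+f}(P')\ge u_s^\xi(y_k)L^\xi,\qquad\wt\ell_{h+f}(\Sigma)\le u_s^{\xi'}(y_k)\big((1-\zeta)L^\xi+4\zeta^2\big).
\]
It is likely that $u_s^\xi(y_k)\ge1/C$, that $u_s^{\xi'}(y_k)\le(1+C\ep)u_s^\xi(y_k)$, and that $|(h,\phi)_\nabla|\le C$. For small $c_1$ we have $\ep\le\zeta^2\wedge s\varrho$. For large $n$, the pair $(P',\Sigma)$ is then a shortcut of value at least $\zeta^2$.

We have built a $(\zeta^2,Cn/\xi_*^2)$-trap of probability at least $p_*$, with $C$ independent of $c_1$. For small $c_1$ this contradicts Proposition~\ref{prop:count}, which proves \eqref{eq:product}.
\end{proof}

The exponent above degenerates as $\xi_*\to0$. There we use the following bound as well.

\begin{lemma}\label{lem:small}
For each $\zeta>0$ there is $x_0>0$ such that $\fC_\ep(\xi,\xi')\le1+\zeta$ whenever $\xi$, $\xi'$, $\ep$ and $\delta\log(1/\ep)$ are at most $x_0$.
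\end{lemma}

\begin{proof}
Lemma~\ref{lem:renew} gives $\fC_{\ep'}\le(1+\ep^{b/3}+C\delta\log(1/\ep))\fC_\ep$ for $\ep'\in[\ep^{3/2},\ep]$. Iterating from a small fixed $\ep_0$, we get
\[
\fC_\ep\le\exp\big(C\ep_0^{b/3}+C\delta\log(1/\ep)\big)\,\fC_{\ep_0}.
\]
By \eqref{eq:zero}, $\limsup\fC_{\ep_0}(\xi,\xi')\le1$ as $\xi,\xi'\to0$. To see this, cut a path whenever it reaches distance $\ep_0/4$ from the previous cut point, and join consecutive cut points by $D^{\xi'}$-geodesics.
\end{proof}

\subsection{Construction of the continuous version}
Let $\cQ$ be the set of dyadic rationals in $[0,\bar\xi]$, and let $[\xi]_n=2^{-n}\lfloor2^n\xi\rfloor$. We say that $\xi$ and $\xi'$ are \emph{$\zeta$-close in $B_R$} if, for all paths $P\subset B_R$,
\[
\ell^{\xi'}_\zeta(P)\le e^\zeta\ell^\xi(P)\quad\text{and}\quad\ell^\xi_\zeta(P)\le e^\zeta\ell^{\xi'}(P).
\]
A shadow of a shadow is a shadow, so the errors add along a chain of parameters, as long as the paths stay in the ball.

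\begin{lemma}\label{lem:chain}
A.s., for all $R,\zeta>0$ there is $\delta>0$ such that any $\xi,\xi'\in\cQ$ with $|\xi-\xi'|\le\delta$ are $\zeta$-close in $B_R$. For parameters in a compact interval $I\subset(0,\bar\xi]$ and small $\delta$, one can take $\zeta=C\delta^{a(I)}$, with $C$ random and $a(I)>0$ deterministic. Moreover, for each fixed real $\xi$, a.s.\ $\xi$ and $[\xi]_n$ are $o(1)$-close in each $B_R$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may take $R=1/4$. The general case follows by considering $h^{0,4R}$, since $\log u^\xi_{4R}(0)$ is Lipschitz in $\xi$.

Apply Proposition~\ref{prop:poly} with $\ep=2^{-n}$ to the $O(2^n)$ pairs of neighbors in $2^{-n}\ZZ\cap[0,\bar\xi]$ which satisfy its hypothesis. By Borel--Cantelli, a.s.\ for large $n$ all these pairs are $2^{-an\xi_*^2}$-close in $B_{1/2}$. Dyadic chaining gives the claim on $I$. The claim for fixed $\xi$ follows in the same way from the pairs $(\xi,[\xi]_n)$.

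It remains to show that $\xi\in\cQ\cap[2^{-k},2^{1-k})$ is $o(1)$-close to $0$, uniformly as $k\to\infty$. Use the chain
\[
0,\quad[\xi]_{4k},\quad[\xi]_{8^k},\quad[\xi]_{8^k+1},\quad\dots,\quad\xi.
\]
Lemma~\ref{lem:small} applies to the first link with $\ep=2^{-k}$, and to the second with $\ep=2^{-8^k}$. There are at most $2^{3k}$ and $2^{8^k}$ such links respectively, so the failure probabilities are summable in $k$. The remaining links have total error at most $\sum_{n\ge8^k}2^{-an4^{-k}}$, which tends to $0$.
\end{proof}

Compare each $\xi\in\cQ$ with a point of a sufficiently fine finite subset of $\cQ$, using four crossings as in Section~\ref{sec:string} for the distance around. This gives
\begin{equation}\label{eq:sup}
\sup_{\xi\in\cQ}V^\xi<\infty\quad\text{a.s.}
\end{equation}
We draw two a.s.\ consequences.
\begin{enumerate}[(A)]
\item For all small $\rho\in2^{-\mathbb N}$, every point of a given bounded set is $(\rho,\rho^{1/2})$-surrounded for every $\ell^\xi$, $\xi\in\cQ$, with deterministic constants $A$ and $b$. This follows from Lemma~\ref{lem:cover} and Borel--Cantelli, for the event that $(x,r)$ is good for all $\xi\in\cQ$.
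\item Paths of bounded $\ell^\xi$-length which start in a bounded set stay in a bounded set, uniformly in $\xi\in\cQ$. Indeed, by \eqref{eq:scale}, $\inf_\cQ D^\xi(\acr\An_{R,2R})\to\infty$ in probability as $R\to\infty$, hence a.s.\ along a subsequence.
\end{enumerate}

For $\xi\in[0,\bar\xi]$, define
\[
\ol D^\xi(z,w)=\inf\Big\{\liminf_nD^{\xi_n}(z_n,w_n):\ \cQ\ni\xi_n\to\xi,\ z_n\to z,\ w_n\to w\Big\}.
\]
This function is jointly lower semicontinuous in $(\xi,z,w)$.

\begin{proposition}\label{prop:version}
The family $(\ol D^\xi)$ is a version of $(D^\xi)$. A.s., it consists of metrics, is continuous in the lower semicontinuous topology, and satisfies Theorem~\ref{thm:main}(iii). The distances in (iii) are also continuous at $\xi=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain} and (B), for all $\xi,z,w$ and $\zeta>0$,
\begin{equation}\label{eq:recover}
D^{\xi'}(B_\zeta(z),B_\zeta(w))\le\ol D^\xi(z,w)+\zeta\quad\text{for all $\xi'\in\cQ$ sufficiently near }\xi.
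\end{equation}
By compactness, the same bound holds for $\ol D^{\xi'}$ and real $\xi'$ near $\xi$, with closed balls. Together with joint lower semicontinuity, this gives both conditions of Definition~\ref{def:lsc}.

For fixed $\xi$, the last claim of Lemma~\ref{lem:chain} gives $\ol D^\xi\le D^\xi$ a.s. The same claim, with \eqref{eq:recover}, (B) and the lower semicontinuity of $D^\xi$, gives the reverse inequality.

Each $\ol D^\xi$ is symmetric and vanishes on the diagonal. It is positive off the diagonal, by \eqref{eq:sup} for annuli with rational centers and radii. For the triangle inequality, let $x,y,z$ be distinct. Take paths from \eqref{eq:recover} for $(x,y)$ and $(y,z)$, with $\zeta=\rho$. By (A) and Lemma~\ref{lem:loop}(b), they can be joined near $y$ at the cost of a factor $1+\rho^{b/2}$. Then let $\rho\to0$.

Let $K_1,K_2$ be as in (iii). Two applications of Lemma~\ref{lem:loop}(b) give, for small $\rho\in2^{-\mathbb N}$ and all $\xi'\in\cQ$,
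\begin{equation}\label{eq:sets}
D^{\xi'}(K_1,K_2)\le(1+\rho^{b/2})^2D^{\xi'}(B_\rho(K_1),B_\rho(K_2)).
\end{equation}
These distances are bounded over $\cQ$, by \eqref{eq:sup} and Lemma~\ref{lem:net}. So \eqref{eq:sets}, (B) and Lemma~\ref{lem:chain} show that they are uniformly continuous on $\cQ$, and H\"older on $\cQ\cap I$ with a deterministic exponent. Finally, they converge to $\ol D^\xi(K_1,K_2)$ as $\xi'\to\xi$. The lower bound comes from the definition of $\ol D^\xi$, and the upper bound from \eqref{eq:recover} and \eqref{eq:sets}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
It remains to control distances between points. Let
\[
M=\sup_{\xi\in\cQ}\big(D^\xi(\ard\An_{e^{-1},1})+D^\xi(\acr\An_{e^{-3},1})\big)+\exp\sup_{|y|\le1/2}|h_{1/e}(y)|.
\]
By \eqref{eq:sup}, Lemma~\ref{lem:moments} and Borell--TIS, $M$ has all moments. Let $M_k(z)$ be its value for the field $h^{z,e^{-k}}$. Fix $R$ and let $\mathcal Z_k=e^{-k-100}\ZZ^2\cap B_{R+1}$. For $z\in B_R$, let $z_k$ be a nearest point of $\mathcal Z_k$, and set
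\[
\Theta_n^\xi(z)=\sum_{k\ge n}M_k(z_k)\,u^\xi_{e^{-k}}(z_k).
\]
Let $\xi\in\cQ$. The loops and crossings corresponding to $M_k(z_k)$, $k\ge n$, form a connected set which accumulates at $z$. By lower semicontinuity, each point of this set is within $D^\xi$-distance $\Theta^\xi_n(z)$ of $z$. With $\rho=e^{-n-5}$, we obtain
\begin{align}
D^\xi(z,w)&\le\Theta^\xi_n(z)+\Theta^\xi_n(w)&&\text{if }|z-w|\le\rho,\label{eq:near}\\
D^\xi(z,w)&\le\Theta^\xi_n(z)+\Theta^\xi_n(w)+D^\xi\big(\ol{B_\rho(z)},\ol{B_\rho(w)}\big)&&\text{if }|z-w|\ge3e^{-n}.\label{eq:far}
\end{align}
In the first case, the $n$th crossing for $z$ meets the $(n+1)$st loop for $w$. In the second, a path between the balls meets both $n$th loops.

\begin{lemma}\label{lem:modulus}
For $\theta\in(0,\xi_c/4)$ there is a.s.\ a random $C$ such that $\Theta_n^\xi(z)\le Cn^{-\theta}$ for all $n\ge1$, $z\in B_R$ and $\xi\in[0,\xi_c]$.
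\end{lemma}

\begin{proof}
Choose $\alpha<1/4$, $\xi_1<\xi_c$ and $\iota\in(0,1/2)$ with
\[
(\xi_1-\iota)\alpha>\theta,\qquad5\iota<\min_{\xi\le\xi_1}(\lambda(\xi)-2\xi).
\]
Let $H_k(z)=2k-h_{e^{-k}}(z)+h_1(z)$. By \eqref{eq:max}, a.s.\ $\alpha\log k\le H_k\le5k$ on $\mathcal Z_k$ for large $k$.

The variable $H_k(z)$ is independent of $M_k(z)$, and its density at $x$ is at most $e^{2x-2k}$. So for every $N$, the expected number of $z\in\mathcal Z_k$ with $H_k(z)\ge\alpha\log k$ and $M_k(z)>e^{\iota H_k(z)}$ is at most
\[
C_N\int_{\alpha\log k}^\infty e^{(2-N\iota)x}\,dx.
\]
This is summable in $k$ for large $N$. Hence a.s.\ $M_k\le e^{\iota H_k}$ on $\mathcal Z_k$ for large $k$. By the last term in the definition of $M$, it follows that for large $k$,
\begin{equation}\label{eq:H}
0\le H_{k+1}(z_m)\le2H_k(z_k)\quad\text{for all }z\in B_R,\ m>k.
\end{equation}

Let $T=(1+\theta)/(\xi_1-\iota)$. We claim that a.s., for large $n$ and all $z\in B_R$, at most $(\log n)^4$ indices $k\in[n,2n]$ satisfy $H_k(z_k)\le T\log n$. Otherwise, let $m-1$ be the last such index, and put $y=z_m$ and $L=2T\log n$. By \eqref{eq:H}, the walk $(H_j(y))_{n<j\le m}$ stays non-negative, visits $[0,L]$ more than $(\log n)^4$ times, and ends in $[0,L]$.

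Fix $m$ and $y$, and weight the law by $e^{2m-2H_m(y)}$. The walk then has standard Gaussian steps. From any point of $[0,L]$, it is negative $\lceil L^2\rceil$ steps later with probability at least $1/10$. By the strong Markov property, the event above has original probability at most $e^{2L-2m}e^{-c'(\log n)^2}$ for some $c'>0$. This is summable over $y\in\mathcal Z_m$, $m\in(n,2n+1]$ and $n$, which proves the claim.

For $\xi\in[\xi_1,\xi_c]$, the $k$th term of $\Theta^\xi_n(z)$ is at most $Ce^{-(\xi_1-\iota)H_k(z_k)}$. The sum over $k\in[n,2n]$ is therefore at most
\[
C(\log n)^4n^{-(\xi_1-\iota)\alpha}+Cn^{1-(\xi_1-\iota)T}\le Cn^{-\theta},
\]
and we sum over dyadic blocks. For $\xi\le\xi_1$, the $k$th term is at most $Ce^{5\iota k-(\lambda(\xi)-2\xi)k}$, which decays exponentially, uniformly in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the version $\ol D^\xi$. The versions for different $\bar\xi$ agree, since they are continuous and agree at dyadic parameters.

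For fixed $z$, Borel--Cantelli gives $M_k(z_k)\le k^2$ for large $k$ and $h_{e^{-k}}(z_k)=o(k)$. As $\lambda_0>0$, a.s.\ $\sup_{\xi\le\bar\xi}\Theta_n^\xi(z)\to0$. By \eqref{eq:far} and Proposition~\ref{prop:version}, $\xi\mapsto\ol D^\xi(0,1)$ is the uniform limit, as $\rho\to0$, of the continuous functions $\xi\mapsto\ol D^\xi(\ol{B_\rho(0)},\ol{B_\rho(1)})$. So the law of $D^\xi(0,1)$ is continuous in $\xi$. Its median is unique and positive, so $\beta$ is continuous and positive. Parts (i) and (iii) now follow from Proposition~\ref{prop:version}.

Lemma~\ref{lem:modulus}, \eqref{eq:near} and the triangle inequality give the bound in (ii) for $\xi\in\cQ\cap[0,\xi_c]$. It extends to all of $[0,\xi_c]$ by the definition of $\ol D^\xi$. These metrics are therefore equicontinuous on bounded sets. For an equicontinuous family, convergence in the sense of Definition~\ref{def:lsc} is locally uniform. This proves the joint continuity in (ii).
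\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The continuous version agrees a.s.\ with the original metrics at the countably many parameters $\xi,\xi_1,\xi_2,\dots$. So the convergence holds a.s., and hence in probability.
\end{proof}

\end{document}
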